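\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\oM{\overline{\mathcal{M}}}
\def\NG{\mathsf{N}_{\mathsf{\Gamma}}}
\def\E{\mathsf{E}}
\def\K{\mathsf{K}}
\def\I{\mathsf{I}}
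\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Logarithmic fixed-domain counts for reductive groups and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a non-singular projective toroidal spherical variety. We count the sections of a general bundle with fiber $X$ over a fixed curve, with prescribed contact orders along the boundary and hypersurface conditions at fixed points. After proving a correspondence theorem between these counts and the quantum cohomology of the closed orbits, we obtain closed formulas. They hold in every genus and degree when $X$ compactifies a reductive group or, more generally, has minimal rank. For complete quadrics and most other complete symmetric varieties they hold in genus $0$, and in every genus when the degrees on the boundary divisors are large. As an application, we compute the number of Hecke modifications of given types between two general principal bundles.
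\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a non-singular complex projective variety and let $C$ be a non-singular projective curve of genus $g$. A fixed-domain count is the number of maps $C\to X$ in a given class which send given points of $C$ to given subvarieties of $X$. When the subvarieties are points, these are the Tevelev degrees \cite{CPS,BP}. For Grassmannians, the virtual counts are computed by the Vafa--Intriligator formula \cite{BDW,ST,MO}, which has been extended to other quotients of linear spaces \cite{Ont}. In positive genus a virtual count need not be an actual count. One remedy is to replace maps by sections of a general bundle with fiber $X$, as in Holla's enumeration of maximal subbundles \cite{Hol} (see also \cite{CCH}).

Cela and Iribar L\'opez \cite{CIL} added tangency conditions at moving points of $C$ to the problem. They treated toric targets in genus $0$, proved a tropical correspondence theorem, and evaluated the counts for Hirzebruch surfaces. Lian and Sakran \cite{LS} extended the evaluation to a family of projective bundles, and a genus $1$ correspondence for toric targets appears in \cite{CDM}.

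The purpose of this paper is to pass from tori to arbitrary reductive groups, and more generally to spherical varieties, a class which contains both toric varieties and Grassmannians. At the fixed points we impose hypersurface conditions instead of point conditions. The dimension, the genus and the contact orders are arbitrary, and the numbers we compute are actual counts for every curve $C$.

\subsection{Logarithmic counts on spherical varieties}

Let $G$ be a connected reductive group, with Borel subgroup $B$ and maximal torus $T\subseteq B$. After a finite cover, we may assume that $G$ is the product of a torus and a simply connected group. We assume that $X$ is a \textbf{spherical} $G$-variety, i.e.\ that $B$ has a dense orbit. The \textbf{colors} of $X$ are the $B$-stable prime divisors which are not $G$-stable. We also assume that $X$ is \textbf{toroidal}, i.e.\ that no color contains a $G$-orbit. Every spherical homogeneous space has such a compactification.

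\begin{notation}
The complement $\partial X$ of the open $G$-orbit is a simple normal crossings divisor with components $D_1,\ldots,D_k$. The closed orbits are flag varieties
$$
Y_\sigma=\bigcap_{i\in\sigma}D_i,
$$
indexed by certain subsets $\sigma\subseteq\{1,\ldots,k\}$. These all have the same cardinality $r$, the rank of $X$. We write $\cH$ for the set of colors and $\kappa=-K_X-\partial X$.
\end{notation}

Fix a class $\beta\in H_2(X,\Z)$ and contact orders $c_{ij}\geq 0$ for $1\leq i\leq k$ and $1\leq j\leq m$, with $\beta\cdot D_i=\sum_jc_{ij}$. For each $j$, the set $\{i\mid c_{ij}>0\}$ is required to be non-empty and contained in some $\sigma$. We denote the data $(g,\beta,m,c)$ by $\mathsf\Gamma$.

Let $F$ be a general topologically trivial $G$-bundle on $C$ and let $X_F\to C$ be the associated bundle with fiber $X$. Consider the space $\cM_{\mathsf\Gamma}(F)$ of tuples $(f,q_1,\ldots,q_m)$, where the $q_j\in C$ are distinct and $f$ is a section of $X_F$ of class $\beta$ such that
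$$
f^*D_i=\sum_{j=1}^mc_{ij}q_j\qquad\text{for } i=1,\ldots,k.
$$
In genus $0$ the bundle $F$ is trivial, and $f$ is simply a map $\P^1\to X$. The expected dimension is
\begin{equation}\label{eqn: dim}
n=\beta\cdot\kappa+m+(1-g)\dim X.
\end{equation}

\begin{definition}\label{def: count}
Let $L_1,\ldots,L_n$ be globally generated line bundles on $X$. Choose general points $p_l\in C$ and a general member $Z_l$ of $|L_l|$ in the fiber of $X_F$ over $p_l$. The \textbf{logarithmic fixed-domain count} $\NG(L_1\cdots L_n)$ is the number of elements of $\cM_{\mathsf\Gamma}(F)$ with $f(p_l)\in Z_l$ for all $l$.
\end{definition}

We also allow a factor $L_l$ to be replaced by a symbol $t_j$, which stands for the condition that $q_j$ be a given general point of $C$. By Proposition \ref{prop: enumerative} below, the solutions are finite in number and reduced, and $\NG$ extends to a linear function on the degree $n$ part of
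$$
\mathrm{Sym}(\Pic(X)_\Q)[t_1,\ldots,t_m]/(t_1^2,\ldots,t_m^2).
$$

\subsection{The correspondence theorem}

Our first result holds for every $X$. It compares $\NG$ with an explicit expression in the quantum cohomology of a closed orbit $Y_\sigma$.

\begin{notation}\label{not: quantum}
Let $\Lambda$ be the ring of power series $\sum_\gamma a_\gamma z^\gamma$, where $\gamma$ runs over the effective curve classes of $Y_\sigma$ and $a_\gamma$ lies in the fraction field of $H_T^*(\mathrm{pt})$. The small $T$-equivariant quantum cohomology of $Y_\sigma$ over $\Lambda$ is a product of copies of $\Lambda$, one for each fixed point $w\in Y_\sigma^T$. We write $a_w\in\Lambda$ for the components of a class $a$, and $\E_w$ for those of the quantum Euler class $\sum_\nu e_\nu*e^\nu$, where $(e_\nu)$ and $(e^\nu)$ are dual bases. For a divisor $A$, let $\partial_Az^\gamma=(\gamma\cdot A)z^\gamma$, and define the $r\times r$ matrix
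$$
\K_w=\big(\partial_{D_i}((D_l)_w)\big)_{i,l\in\sigma}.
$$
The $D_i$ carry their canonical $G$-linearizations. Other line bundles may be linearized arbitrarily.
\end{notation}

Recall that a simple root $\alpha$ \emph{moves} a color $H$ if the corresponding minimal parabolic subgroup does not preserve $H$. Following Luna \cite{Lu}, $H$ then has type $a$ if $\alpha$ is a spherical root of $X$, type $2a$ if $2\alpha$ is one, and type $b$ otherwise. We set
$$
\mu_H=1,\ 2,\ 0\qquad\text{for $H$ of type $a$, $2a$, $b$ respectively.}
$$

\begin{notation}\label{not: ends}
The colors and the $D_i$ with $i\notin\sigma$ form a basis of $\Pic(X)$. Using it, we attach a pair $(\theta,v)\in H_2(X,\Z)\times\Z^\sigma$, called an \textbf{end}, to each marking and to each color:
\begin{enumerate}
\item[$\bullet$] for the marking $q_j$, the class $\theta_j$ has degree $0$ on the colors and degree $c_{ij}$ on $D_i$ for $i\notin\sigma$, and $v_j=(c_{ij}-\theta_j\cdot D_i)_{i\in\sigma}$;
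\item[$\bullet$] for the color $H$, the class $\theta_H$ has degree $1$ on $H$ and degree $0$ on the rest of the basis, and $v_H=(-\theta_H\cdot D_i)_{i\in\sigma}$.
\end{enumerate}
For $\mathbf b=(b_H)\in\N^{\cH}$, let $\cE_{\mathbf b}$ be the list of the $m$ ends of the markings followed by $b_H$ copies of the end of each color $H$. Each $e\in\cE_{\mathbf b}$ has its own variable $t_e$, with $t_e^2=0$.
\end{notation}

For a toric variety, $v_j$ is the weighted direction of the $j$-th tropical end, written in the basis of the cone $\sigma$.

Given a polynomial $\Phi$ in line bundles and in $t_1,\ldots,t_m$, let $\Phi_w$ be the result of the substitution $L\mapsto L_w+\sum_e(\theta_e\cdot L)t_e$. Define
\begin{equation}\label{eqn: bracket}
\langle\Phi\rangle_\sigma=\sum_{\mathbf b}\prod_{H}\frac{\mu_H^{b_H}}{b_H!}\,
\Big[z^{\beta-\sum_e\theta_e}\prod_et_e\Big]
\sum_{w\in Y_\sigma^T}\E_w^{g-1}\det\Big(\K_w+\sum_et_ev_ev_e^{\mathsf T}\Big)^g\,\Phi_w .
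\end{equation}
Here $e$ runs over $\cE_{\mathbf b}$ and $0^0=1$. The square brackets extract a coefficient, after curve classes have been pushed forward to $X$. Only finitely many terms contribute, because the colors are nef and their sum is ample on $Y_\sigma$. Finally, put
$$
\delta_i=D_i-\sum_{j=1}^mc_{ij}t_j .
$$

\begin{theorem}\label{thm: correspondence}
For every $X$, $\mathsf\Gamma$ and $\sigma$, and every $\Phi$ of degree $n-r$,
$$
\NG\Big(\Phi\prod_{i\in\sigma}\delta_i\Big)=\langle\Phi\rangle_\sigma .
$$
\end{theorem}

We prove this in \S\ref{sec: correspondence}. The additional ends record base points which sections acquire when they degenerate into $Y_\sigma$. The simplest variety with colors of type $a$ is $\P^1\times\P^1$, with the diagonal as boundary. The simplest one with a color of type $2a$ is $\P^2$, with a conic as boundary.

\subsection{Counts for reductive groups and varieties of minimal rank}

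A spherical variety with open orbit $G/G'$ has \textbf{minimal rank} if $r=\mathrm{rk}\,G-\mathrm{rk}\,G'$. This class was classified by Ressayre \cite{Res}. It contains toric varieties, flag varieties, the compactifications of $\mathrm{SL}_{2l}/\mathrm{Sp}_{2l}$ and $E_6/F_4$, and those of every connected reductive group, with its action on both sides. Our main theorem determines all the counts of Definition \ref{def: count} for these varieties.

\begin{theorem}\label{thm: main}
Suppose that $X$ has minimal rank. Then, for every curve $C$ and every $\mathsf\Gamma$,
\begin{multline*}
\NG(L_1\cdots L_n)=\sum_\sigma\Big[z^{\beta-\sum_j\theta_j}\,t_1\cdots t_m\Big]
\sum_{w\in Y_\sigma^T}\E_w^{g-1}\det\Big(\K_w+\sum_jt_jv_jv_j^{\mathsf T}\Big)^g\\
\times\frac{\prod_{l=1}^n\big((L_l)_w+\sum_j(\theta_j\cdot L_l)t_j\big)}{\prod_{i\in\sigma}\big((D_i)_w-\sum_jv_{ij}t_j\big)},
\end{multline*}
where $\theta_j$ and $v_j=(v_{ij})_{i\in\sigma}$ depend on $\sigma$ as in Notation \ref{not: ends}.
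\end{theorem}

The proof occupies \S\ref{sec: main}. For $X=G/P$ the determinant and the denominator disappear, and we are left with the Vafa--Intriligator formula for divisor insertions. For $g=0$ and $\beta=0$ we are left with the localization formula for $\int_XL_1\cdots L_n$.

\subsection{Counts for complete symmetric varieties}

Let now $X$ be the wonderful compactification \cite{DP} of a symmetric space of an adjoint semisimple group. Then $k=r$ and there is one closed orbit, so we drop $\sigma$ from the notation. We assume that $X$ has Picard number $r$, which excludes only some Hermitian spaces. For a nef line bundle $L$, consider its moment polytope
$$
\Delta_L=\Big\{u\in\R^r_{\geq0}\ \Big|\ L-\sum_iu_iD_i\text{ is nef}\Big\}.
$$

\begin{theorem}\label{thm: symmetric}
Suppose that $g=0$, or that $\beta\cdot D_i>4(g-1)$ for all $i$. Then
$$
\NG(L^n)=n!\int_{\Delta_L}\Big\langle\exp\Big(L-\sum_iu_i\delta_i\Big)\Big\rangle\,du,
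$$
where only the degree $n-r$ part of the exponential is retained.
\end{theorem}

This is proved in \S\ref{sec: symmetric}. The counts $\NG(L_1\cdots L_n)$ follow by polarization. For constant maps, the theorem is the degree formula of Kazarnovskii and Brion \cite{Kaz,Br89}.

\begin{example}
Let $X$ be the variety of complete quadrics in $\P^r$. Its closed orbit is the complete flag variety and all its colors have type $2a$. Let $L$ be the pullback of the hyperplane class of the space of quadrics, and let $g=0$. Up to the ordering of the $q_j$, the number $\NG(L^n)$ is the degree of the variety of symmetric matrices of binary forms of degree $\beta\cdot L$ which are singular at exactly $m$ unspecified points, with elementary divisors of orders $0,\ c_{1j},\ c_{1j}+c_{2j},\ldots$ at the $j$-th one. Theorem \ref{thm: symmetric} computes all these degrees.
\end{example}

\subsection{Hecke modifications between general bundles}

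Let $G_0$ be an adjoint semisimple group with simple roots $\alpha_1,\ldots,\alpha_r$, and let $2\rho$ be the sum of its positive roots. Let $\lambda_1,\ldots,\lambda_m$ be non-zero dominant coweights whose sum lies in the coroot lattice. A \textbf{Hecke modification} of type $(\lambda_1,\ldots,\lambda_m)$ between two $G_0$-bundles consists of distinct points $q_j\in C$ and an isomorphism away from them, with relative position $\lambda_j$ at $q_j$. Wong \cite{Won} used the wonderful compactification to study when such modifications parametrize the moduli space of bundles. We compute the degree of the resulting correspondence.

We use Notation \ref{not: quantum} for the flag variety of $G_0$, with the divisor classes $\alpha_i$ in place of the $D_i$, and define $\mathsf p_w$ by $\langle\chi,\mathsf p_w\rangle=\chi_w$ for all weights $\chi$. By Kim's theorem \cite{Kim}, the $\mathsf p_w$ are the branches of a level set of the Toda Hamiltonians. Primes refer to a second copy of the flag variety, with the same variables $z$ and independent equivariant parameters. We regard $\lambda_j$ as the vector $(\langle\alpha_i,\lambda_j\rangle)_i$.

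\begin{theorem}\label{thm: Hecke}
Suppose that $\sum_j(\langle2\rho,\lambda_j\rangle+1)=(g-1)\dim G_0$. The number of Hecke modifications of type $(\lambda_1,\ldots,\lambda_m)$ between two general topologically trivial $G_0$-bundles on $C$ is
$$
\Big[z^{\sum_j\lambda_j}\,t_1\cdots t_m\Big]\sum_{w,w'}
\frac{(\E_w\E'_{w'})^{g-1}\det\big(\K_w+\K'_{w'}+\sum_jt_j\lambda_j\lambda_j^{\mathsf T}\big)^g}
{\prod_{i=1}^r\big\langle\alpha_i,\ \mathsf p_w+\mathsf p'_{w'}-\sum_jt_j\lambda_j\big\rangle}.
$$
For $G_0=\mathrm{PGL}_2$, the $\lambda_j$ are positive integers with even sum $2d$, and $2d+m=3g-3$. In this case the number is
$$
2^{4d+3-2g}\cdot
\begin{cases}
\mathsf P(1)&\text{if }d\neq g-1,\\
\mathsf P(1)-\mathsf P(-1)&\text{if }d=g-1,
\end{cases}
$$
where, with $e_l$ the elementary symmetric functions,
$$
\mathsf P(\tau)=\lambda_1\cdots\lambda_m\sum_{l=0}^{\min(g,m)}\frac{g!\,(m-l)!}{(g-l)!}\,e_l(\lambda_1,\ldots,\lambda_m)\,\tau^l .
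$$
\end{theorem}

We deduce this from Theorem \ref{thm: main} in \S\ref{sec: Hecke}.

\begin{example}
Two cases for $\mathrm{PGL}_2$ can be compared with classical computations. If all $\lambda_j=1$, we get $4^g\,m!$. Here $4^g$ is the number, given by the Porteous formula, of line bundles $A$ of degree $d$ with $\mathrm{Hom}(F_1,F_2\otimes A)\neq0$, for general $\mathrm{SL}_2$-bundles $F_1,F_2$.

If $g=2$, $m=1$ and $\lambda_1=2$, we get $128=2^4\cdot8$. The moduli space of $\mathrm{SL}_2$-bundles is then $\P^3$, the Hecke lines through a general point cover it $8$ times, and a $\mathrm{PGL}_2$-bundle has $2^4$ lifts.
\end{example}

\subsection{Further directions}

Three problems are not addressed here. The first is that of point conditions on non-toric targets. If several of the $p_l$ coincide, the conditions no longer meet properly on our compactification, so our formulas do not give Tevelev degrees. The second is a closed formula for all spherical varieties in all degrees. Theorem \ref{thm: correspondence} still holds there, but $T$ can have fixed points outside the closed orbits, and we do not compute their contributions. The third is to decide, in positive genus, when the general bundle $F$ can be replaced by the trivial one.

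\section{The correspondence theorem}\label{sec: correspondence}

We compactify the space of sections by quasi-sections and let the bundle $F$ vary, so that every dimension count becomes exact. The main step is to intersect the closure of the space of sections with the locus lying over a closed orbit.

Quasimaps to spherical varieties, which go back to Drinfeld, are studied in \cite{GN,SW}. For groups and $m=0$, our space is a form of the Drinfeld--Lafforgue--Vinberg compactification, whose strata are described in \cite{Sch}. As in \cite{LS}, we let the points $q_j$ collide freely. Chow groups and homology have rational coefficients.

\subsection{The Cox ring}

We use the following standard facts about toroidal varieties (see \cite[\S\S29--30]{Tim}, \cite{Br97,Lu}).

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The complement of the colors is isomorphic to $P^u\times Z$. Here $P\supseteq B$ is the stabilizer of the open $B$-orbit, and $Z$ is a non-singular toric variety of dimension $r$, on which the Levi subgroup of $P$ acts through the torus. Each $G$-orbit meets $Z$ in one torus orbit. This gives the basis of $\Pic(X)$ in Notation \ref{not: ends}, and shows that the characters defining the bundles $\cO(D_i)|_{Y_\sigma}$, $i\in\sigma$, are linearly independent.
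\item\label{F2} We have $\kappa=\sum_Hm_HH$, where $m_H=1$ in types $a$ and $2a$, and $m_H\geq2$ in type $b$.
\item\label{F3} In types $a$ and $b$, the weight of $\cO(H)|_{Y_\sigma}$ is the sum of the fundamental weights of the simple roots moving $H$. In type $2a$ it is twice this. The parabolic defining $Y_\sigma$ is given by the simple roots which move no color. A root which moves a color of type $a$ also moves a second color. A color of type $2a$ is moved by a single root; this root moves no other color and is orthogonal to the roots which move none.
\item\label{F4} If $H$ has type $a$ or $2a$, there is a linear equivalence $\sum_{H'}n_{H'}H'\sim\sum_ia_iD_i$ with $n_H>0$ and all $a_i\geq0$. It is given by the $B$-eigenfunction whose weight is the spherical root $\alpha$ or $2\alpha$.
\end{enumerate}

Let $R=\bigoplus_{L\in\Pic(X)}H^0(X,L)$ be the Cox ring (compare \cite{Br07}) and let $W=\Spec R$. Let $S$ be the torus with character group $\Pic(X)$. After linearizing a basis of $\Pic(X)$, the group $\widehat G=G\times S$ acts on the normal variety $W$. There is an open subset $W^\circ$, with complement of codimension at least $2$, which is an $S$-torsor over $X$.

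Let $s_i$ and $s_H$ be the canonical sections of $\cO(D_i)$ and $\cO(H)$. Every $B$-eigensection of a line bundle is a multiple of a monomial in these. Hence
\begin{equation}\label{eqn: Cox}
R=\bigoplus_{\mathbf d\in\N^{\cH}}V_{\mathbf d}\otimes\C[s_1,\ldots,s_k],
\end{equation}
where $V_{\mathbf d}$ is the simple $G$-module generated by $\prod_Hs_H^{d_H}$. We write $V_H$ for the module generated by $s_H$. By \eqref{eqn: Cox}, the map $\pi=(s_1,\ldots,s_k):W\to\A^k$ is flat. It induces a morphism
$$
\cW=[W/\widehat G]\longrightarrow\cA=[\A^k/\mathbb G_m^k],
$$
whose relative tangent complex we denote by $\TT$.

On $[W^\circ/\widehat G]=[X/G]$, this complex is $\mathfrak g\otimes\cO_X\to T_X(-\log\partial X)$. By normality, on the whole locus where $\pi$ is a local complete intersection, $\TT$ has rank $\dim X-\dim G$ and determinant $\kappa$.

Let $W^+\subseteq W$ be the open set of points at which no $V_H$ vanishes identically. Since $X$ is toroidal, it contains $W^\circ$.

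\begin{lemma}\label{lemma: Cox}
The following hold.
\begin{enumerate}
\item On $W^+$ the map $\pi$ is smooth and $\TT$ is a vector bundle placed in degree $-1$. A point of $W^+$ lies in $W^\circ$ exactly when the divisors $D_i$ with $s_i=0$ at that point have non-empty intersection.
\item The subscheme $\{s_i=0,\ i\in\sigma\}$ of $W$ is $W_0\times\A^{k-r}$, where
$$
W_0=\Spec\bigoplus_{\mathbf d\in\N^{\cH}}H^0\Big(Y_\sigma,\sum_Hd_HH\Big).
$$
\item Consider a point of $W_0$ at which exactly one $V_H$ vanishes. If $H$ has type $a$, then $W_0$ is non-singular there. If $H$ has type $2a$, then $W_0$ is locally the product of a non-singular variety and the cone $x_0x_2=x_1^2$, and $V_H$ generates the ideal $(x_0,x_1,x_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $W^+$ is covered by the $G$-translates of $\{\prod_Hs_H\neq0\}$. By \ref{F1} and \eqref{eqn: Cox}, this chart is $P^u\times\mathbb G_m^{\cH}\times\A^k$, with coordinates $s_H,s_i$ on the last two factors. The torus $T\times S$ acts on these coordinates by independent characters, because $B$ has a dense orbit in $X$. So $\pi$ is smooth on $W^+$, the map $\widehat G\to\mathbb G_m^k$ is surjective, and the Lie algebra of its kernel spans the tangent spaces to the fibers of $\pi$. This gives the assertion on $\TT$. The orbits of $P^uT\times S$ in the chart are determined by the set of vanishing $s_i$, and every $G$-orbit of $X$ meets the complement of the colors. This gives the description of $W^\circ$.

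Modulo the $s_i$ with $i\in\sigma$, the simple summands of \eqref{eqn: Cox} have distinct degrees in $\Pic(X)$. Thus $\bigoplus V_{\mathbf d}$ becomes a subring. No color contains $Y_\sigma$, so by the Borel--Weil theorem restriction identifies $V_{\mathbf d}$ with $H^0(Y_\sigma,\sum d_HH)$. This proves the second statement.

For the third, let $Y_\sigma\to Y'$ be the contraction defined by the colors other than $H$. The open subset of $W_0$ where their modules do not vanish fibers over a torus bundle on $Y'$. Its fiber is the affine cone, with respect to $\cO(H)$, over a fiber of $Y_\sigma\to Y'$. By \ref{F3}, the latter fiber is a point in type $a$. In type $2a$ it is a $\P^1$ on which $H$ has degree $2$.
\end{proof}

\subsection{Quasi-sections}

Let $\cB$ be the stack of semistable topologically trivial $G$-bundles on $C$. It is a smooth connected quotient stack of dimension $(g-1)\dim G$.

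A \textbf{quasi-section} is a map $u:C\to\cW$ which sends the generic point to $[X/G]$. It determines a $G$-bundle $F$, a section of $X_F$, and a line bundle $u^*L$ for each linearized $L$. We consider those with $F\in\cB$ and $\deg u^*L=\beta\cdot L$. A point of $C$ is a \textbf{base point} if it is not mapped to $[W^+/\widehat G]$.

The stack of quasi-sections is representable and of finite type over $\cB$, and it is proper over $\cB$ by the usual argument. Namely, given $F$ over a discrete valuation ring and a quasi-section on the generic fiber, properness of $X$ extends the latter uniquely to the complement of finitely many points of the special fiber. The $S$-bundle and the section of the affine $W$-bundle then extend uniquely across these points.

Let $\cQ$ be the stack of tuples $(u,q_1,\ldots,q_m)$ such that, for each $i$:
\begin{enumerate}
\item[$\bullet$] the line bundle $u^*\cO(D_i)(-\sum_jc_{ij}q_j)$ is the pullback of a line bundle $N_i$ from the base of the family;
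\item[$\bullet$] $u^*s_i$ vanishes on $\sum_jc_{ij}q_j$, and so comes from a section $\epsilon_i$ of $N_i$.
\end{enumerate}
These are closed conditions, so $\cQ$ is proper over $\cB$. Equivalently, $\cQ$ is an open substack of
$$
\mathrm{Map}(C,\cW)\times_{\mathrm{Map}(C,\cA)}(C^m\times\cA).
$$
The deformations of $u$ relative to $C^m\times\cA$ are therefore governed by $R\Gamma(C,u^*\TT)$. Whenever $\pi$ is a local complete intersection along $u$, Riemann--Roch and \eqref{eqn: dim} give
\begin{equation}\label{eqn: chi}
\chi(C,u^*\TT)=n-m+\dim\cB .
\end{equation}

If $u$ has no base points, then $H^1(C,u^*\TT)=0$ by Lemma \ref{lemma: Cox}, and $\cQ\to C^m\times\cA$ is smooth at $u$. Let $\cM\subseteq\cQ$ be the open substack where there are no base points, the $q_j$ are distinct, and all $\epsilon_i\neq0$. It is smooth of dimension $n+\dim\cB$, and by Lemma \ref{lemma: Cox} its fiber over $F$ is $\cM_{\mathsf\Gamma}(F)$. Let $\oM$ be its closure in $\cQ$.

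Fix $p\in C$. On $\cQ$ we let $L$ stand for $c_1(u^*L|_p)$, and $t_j$ for the pullback of the point class under $q_j$. Then $\delta_i=c_1(N_i)$.

\begin{proposition}\label{prop: enumerative}
For general $F$, the solutions in Definition \ref{def: count} form a finite reduced scheme. If $\Phi$ is the corresponding monomial of degree $n$, the pushforward of $\Phi\cap[\oM]$ to $\cB$ is $\NG(\Phi)[\cB]$.
\end{proposition}

\begin{proof}
For general $F$, the fiber $\oM_F$ is proper, the open subset $\cM_{\mathsf\Gamma}(F)$ is empty or smooth of dimension $n$, and its complement has dimension less than $n$. A pair $(p_l,Z_l)$ gives a section of $u^*L_l|_{p_l}$ on $\oM_F$. A general pair gives a section which does not vanish at a prescribed $u$, because $u$ is generically a section of $X_F$ and $L_l$ is globally generated. So each general condition lowers the dimension of every component which remains, and the same is true of fixing a point $q_j$. After $n$ conditions, the zero scheme is finite and lies in $\cM_{\mathsf\Gamma}(F)$. On $\cM_{\mathsf\Gamma}(F)$ the linear systems have no base points, so the zero scheme is reduced by Bertini's theorem.
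\end{proof}

\subsection{The limit in a closed orbit}

Fix $\sigma$ and write $Y=Y_\sigma$. Let $\cQ_\sigma\subseteq\cQ$ be the zero locus of the $\epsilon_i$ with $i\in\sigma$. It consists of the quasi-sections whose generic point maps to $Y$.

Let $\cS_\gamma$ be the stack of pairs formed by $F\in\cB$ and a genus $g$ stable map $f$ to $Y_F$, of degree $1$ over $C$ and of class $\gamma\in H_2(Y,\Z)$. The domain of $f$ is a copy of $C$ with rational tails. The stack $\cS_\gamma$ is proper over $\cB$. It is open in the stack of such domains endowed with a bundle for the parabolic subgroup defining $Y$. Hence it is smooth, the locus without tails is dense, and
$$
\dim\cS_\gamma=\dim\cB+\gamma\cdot c_1(Y)+(1-g)\dim Y
$$
(compare \cite{Cam}). The points where tails are attached have codimension $2$ in $C\times\cS_\gamma$. So $f^*L$ extends from their complement to a line bundle $L_f$ on $C\times\cS_\gamma$, and its sections extend as well.

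For $\mathbf b\in\N^{\cH}$, consider the Abel--Jacobi map
$$
\mathrm{aj}:\coprod_\gamma\cS_\gamma\times C^{\cE_{\mathbf b}}\to\mathrm{Jac}(C)^\sigma,\qquad
(f,(q_e))\mapsto\Big(\cO(D_i)_f\Big(-\sum_ev_{ie}q_e\Big)\Big)_{i\in\sigma},
$$
where $\gamma$ runs over the classes with pushforward $\beta-\sum_e\theta_e$. Let $\cZ_{\mathbf b}=\mathrm{aj}^{-1}(0)$, and let $[\cZ_{\mathbf b}]$ be the refined pullback of the class of $0$. By Lemma \ref{lemma: Cox}(2), there is a proper morphism $\iota_{\mathbf b}:\cZ_{\mathbf b}\to\cQ_\sigma$ with
\begin{equation}\label{eqn: iota}
u^*L=L_f\Big(\sum_e(\theta_e\cdot L)q_e\Big).
\end{equation}
The sections in $V_H$ are those given by $f$, multiplied by the equations of the $b_H$ points belonging to $H$. For $i\notin\sigma$, the section $u^*s_i$ is the equation of $\sum_jc_{ij}q_j$.

\begin{proposition}\label{prop: limit}
The refined intersection of $\oM$ with the zero loci of the $\epsilon_i$, $i\in\sigma$, is
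$$
\sum_{\mathbf b}\prod_H\frac{\mu_H^{b_H}}{b_H!}\ \iota_{\mathbf b*}[\cZ_{\mathbf b}]\ \in A_{n-r+\dim\cB}(\cQ_\sigma).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the components of $\cQ_\sigma$.} Let $\cZ^\circ_{\mathbf b}\subseteq\cZ_{\mathbf b}$ be the locus without tails. A point $u$ of $\cQ_\sigma$ has an underlying section $f$ of $Y_F$, and $V_H$ generates the subsheaf $f^*\cO(H)=u^*\cO(H)(-B_H)$ for an effective divisor $B_H$. For $i\notin\sigma$ we have $\epsilon_i\neq0$. Therefore $u$ lies in the image of $\cZ^\circ_{\mathbf b}$, where $b_H=\deg B_H$, and its preimages are the orderings of the $B_H$.

The characters of the parabolic which define the bundles $\cO(D_i)|_Y$, $i\in\sigma$, are independent by \ref{F1}. They give a surjection of Lie algebras, hence a surjection on $H^1$ of the adjoint bundles. So, away from tails, $\mathrm{aj}$ is smooth even when the $q_e$ are fixed, and $\cZ^\circ_{\mathbf b}$ is smooth over $C^{\cE_{\mathbf b}}$. By adjunction $c_1(Y)=\kappa|_Y$, so $\gamma\cdot c_1(Y)=\beta\cdot\kappa-\sum m_Hb_H$ by \ref{F2}. We obtain
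$$
\dim\cZ^\circ_{\mathbf b}=\dim\cS_\gamma+m+\sum_Hb_H-gr=n-r+\dim\cB-\sum_H(m_H-1)b_H .
$$
Thus $\dim\cQ_\sigma\leq n-r+\dim\cB$, and it is enough to compare multiplicities along the components of this dimension.

Let $u$ be a general point of such a component. Then $B_H=0$ in type $b$, and the divisor $\sum_HB_H+\sum_jq_j$ is reduced. In particular $u$ is not the image of a map with a tail: a tail of class $\gamma'$ gives $\sum m_HB_H$ a point of multiplicity at least $\gamma'\cdot c_1(Y)\geq2$. So the cycle in the statement has multiplicity $\prod_H\mu_H^{\deg B_H}$ at $u$.

\emph{Step 2: near $u$, the intersection is the fundamental cycle of $\cQ_\sigma$.} By Lemma \ref{lemma: Cox} and flatness, $\pi$ is a local complete intersection along $u$. The complex $u^*\TT$ lies in degrees $[-1,1]$, and its cohomology sheaves in degrees $0$ and $1$ are supported at the base points. Hence $H^2(C,u^*\TT)=0$. By \eqref{eqn: chi}, $\cQ$ is locally cut out in a smooth stack by equations, with expected dimension $n+\dim\cB$. Adding the $r$ equations $\epsilon_i$ gives $\cQ_\sigma$, which has the expected dimension by Step 1. So $\cQ$ is a local complete intersection at $u$, and the $\epsilon_i$ form a regular sequence. In particular, the locus where all $\epsilon_i\neq0$ is dense near $u$.

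It remains to see that this locus lies in $\cM$ near $u$. Suppose that one of its points $u'$ has a base point $x$. By semicontinuity, $x$ is not one of the $q_j$, and exactly one $V_H$ vanishes at $x$. It does so to first order, and $H$ has type $a$ or $2a$. Let $f'$ be the section underlying $u'$, and define $\theta\in H_2(X,\Z)$ by $u'^*L=f'^*L((\theta\cdot L)x)$ near $x$. Then $\theta$ has degree $1$ on $H$ and degree $0$ on the other colors. Since $u'^*s_i$ does not vanish at $x$, we have $\theta\cdot D_i=-\mathrm{ord}_xf'^*D_i\leq0$ for all $i$. This contradicts \ref{F4}.

\emph{Step 3: the multiplicity of $\cQ_\sigma$ at $u$.} Restriction from $C$ to the formal discs around the base points is surjective on $H^0(u^*\TT)$ and bijective on $H^1(u^*\TT)$, by the description of the cohomology sheaves in Step 2. Up to smooth factors, the completion of $\cQ_\sigma$ at $u$ is therefore the product of the deformation spaces of the corresponding arcs in $W_0$. At a base point of type $a$ this space is smooth, by Lemma \ref{lemma: Cox}(3).

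At a base point of type $2a$ we have an arc in the cone $x_0x_2=x_1^2$, and we may assume that $x_0$ has a simple zero. We argue as in \cite{Dr}. Let $\zeta$ be the coordinate on the disc. Over an Artin ring, Weierstrass division gives unique expressions
$$
x_0=(\zeta-\zeta_0)\cdot\text{unit},\qquad x_1=y+(\zeta-\zeta_0)x_1',
$$
with $\zeta_0$ and $y$ constant. A series $x_2$ with $x_0x_2=x_1^2$ exists if and only if $y^2=0$, and it is then unique. The deformation space is thus formally smooth over $\Spec\C[y]/(y^2)$, and contributes a factor $2$. The multiplicity of $\cQ_\sigma$ at $u$ is $\prod_H\mu_H^{\deg B_H}$, as required.
\end{proof}

\subsection{Integrals over the closed orbit}

We now specialize to the trivial bundle, keeping track of its automorphisms by $T$. This defines a morphism of smooth stacks $\nu:BT\to\cB$, with a Gysin pullback $\nu^!$. The fiber of $\cS_\gamma$ over the trivial bundle is $\oM_{g,0}(C\times Y,([C],\gamma))$. Since $\cS_\gamma$ is smooth of the expected dimension and virtual classes commute with base change, $\nu^![\cS_\gamma]$ is the equivariant virtual class of this fiber.

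Let $\omega\in H^2(C)$ be the point class. For $a\in H_T^*(Y)$ and $\eta\in H^{>0}(C)$, let $a(\eta)$ be the class obtained by pulling back $\eta\otimes a$ to the universal curve and integrating along its fibers. For a product $\Psi$ of such classes, set
$$
\I(\Psi)=\sum_\gamma z^\gamma\int_{\nu^![\cS_\gamma]}\Psi .
$$
This is a series of primary Gromov--Witten invariants of $C\times Y$. Extend it $\Lambda$-linearly, and put $\I_w(\Psi)=\I(1_w(\omega)\Psi)$, where $1_w$ is the idempotent belonging to $w$. As $1(\omega)=1$, we have $\I=\sum_w\I_w$.

The next lemma says that the odd classes obey Wick's rule. Odd classes on Quot schemes were integrated in \cite{MO}, and formulas of this shape are familiar from gauged linear sigma models \cite{LNS}.

\begin{lemma}\label{lemma: Wick}
We have $\I_w(1)=\E_w^{g-1}$ and $\I_w(a(\omega)\Psi)=a_w\I_w(\Psi)$. Moreover, let $A_0,\ldots,A_s$ be divisors and $\eta_0,\ldots,\eta_s\in H^1(C)$. Put $\Psi=A_1(\eta_1)\cdots A_s(\eta_s)$, and let $\Psi_l$ be this product without its $l$-th factor. Then
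$$
\I_w\big(A_0(\eta_0)\Psi\big)=\sum_{l=1}^s(-1)^{l-1}(\eta_0\cdot\eta_l)\,\partial_{A_l}\big((A_0)_w\big)\,\I_w(\Psi_l).
$$
\end{lemma}

\begin{proof}
Add two markings with insertions $a,b\in H_T^*(Y)$, and pull back the diagonal of $C\times C$. The result is the boundary divisor on which the two markings lie on a common rational tail, to which the splitting axiom applies. A tail lies over a single point of $C$, so the classes in $H^*(C)$ carried by its markings are multiplied together.

The pushforward of $\omega$ along the diagonal is $\omega\otimes\omega$, and no other marking can then lie on the tail. We get
$$
\I\big(a(\omega)b(\omega)\Psi\big)=\I\big((a*b)(\omega)\Psi\big),
$$
which is the second identity. By the product formula \cite{Beh}, the series $\I(1_w(\omega))$ is a fixed-domain invariant of $Y$. The gluing axioms give its value $\E_w^g\int_Y1_w=\E_w^{g-1}$, as in \cite{BP}.

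The pushforward of $\eta_0$ along the diagonal is $\eta_0\otimes\omega+\omega\otimes\eta_0$. Now at most one other marking, carrying some $\eta_l\otimes A_l$, can lie on the tail. Put
$$
\ell(a)=\I_w(a(\eta_0)\Psi),\qquad c_l=(-1)^{l-1}(\eta_0\cdot\eta_l)\,\I_w(\Psi_l).
$$
By the divisor equation on the tail, we get
$$
a_w\ell(b)+b_w\ell(a)-\ell(a*b)=\sum_lc_l\,(a*_lb)_w,
$$
where $*_l$ is obtained by applying $\partial_{A_l}$ to the structure constants of $*$.

Define $\ell_l(a)=\partial_{A_l}(a_w)$ for $a\in H_T^*(Y)$, and extend it $\Lambda$-linearly. Differentiating $(a*b)_w=a_wb_w$ gives
$$
a_w\ell_l(b)+b_w\ell_l(a)-\ell_l(a*b)=(a*_lb)_w .
$$
So $\ell-\sum_lc_l\ell_l$ is a $\Lambda$-linear derivation on a product of copies of $\Lambda$. Such a derivation vanishes.
\end{proof}

\begin{corollary}\label{cor: integral}
For every polynomial $\Phi$ in linearized line bundles and in $t_1,\ldots,t_m$,
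$$
\sum_{\mathbf b}\prod_H\frac{\mu_H^{b_H}}{b_H!}\int_{\nu^![\cZ_{\mathbf b}]}\iota_{\mathbf b}^*\Phi=\langle\Phi\rangle_\sigma .
$$
\end{corollary}

\begin{proof}
The class $c_1(L_f)$ is the pushforward of $c_1(f^*L)$ from the universal curve to $C\times\cS_\gamma$. So \eqref{eqn: iota} gives $\iota_{\mathbf b}^*L=L(\omega)+\sum_e(\theta_e\cdot L)t_e$, where $t_e$ is the point class of the $e$-th copy of $C$. Let $\eta_1,\eta_1',\ldots,\eta_g,\eta_g'$ be a symplectic basis of $H^1(C)$. The pullback of the point class of $\mathrm{Jac}(C)^\sigma$ is
$$
\prod_{l=1}^g\prod_{i\in\sigma}\psi_i(\eta_l)\psi_i(\eta'_l),\qquad
\psi_i(\eta)=D_i(\eta)-\sum_ev_{ie}\,q_e^*\eta .
$$

By Lemma \ref{lemma: Wick}, under $\I_w$ the classes $L(\omega)$ become $L_w$, and the classes $D_i(\eta)$ are contracted in pairs, with $D_i(\eta)D_{i'}(\eta')$ giving $(\eta\cdot\eta')(\K_w)_{ii'}$. Integration over the $e$-th copy of $C$ follows the same rule: a pair $q_e^*\eta\ q_e^*\eta'$ gives $(\eta\cdot\eta')t_e$, and we take the coefficient of $t_e$ at the end. Hence the $\psi_i(\eta)$ are contracted in pairs, with $\psi_i(\eta)\psi_{i'}(\eta')$ giving
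$$
(\eta\cdot\eta')\Big(\K_w+\sum_et_ev_ev_e^{\mathsf T}\Big)_{ii'} .
$$
For each $l=1,\ldots,g$, the signed sum over pairings is the determinant of this matrix. This yields \eqref{eqn: bracket}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: correspondence}]
By Proposition \ref{prop: enumerative}, the left-hand side is the coefficient of $[\cB]$ in the pushforward of $\Phi\prod_{i\in\sigma}\delta_i\cap[\oM]$. This coefficient is unchanged by $\nu^!$. Now apply Proposition \ref{prop: limit} and Corollary \ref{cor: integral}.
\end{proof}

\section{The count in minimal rank}\label{sec: main}

To prove Theorem \ref{thm: main}, we have to divide by the classes $\delta_i$. This is possible equivariantly, thanks to two results of Ressayre \cite[\S2]{Res}. If $X$ has minimal rank, then:
\begin{enumerate}
\item[$\bullet$] every $T$-fixed point of $X$ lies in a closed $G$-orbit;
\item[$\bullet$] all edges of the graph of $B$-orbits in the open $G$-orbit have type $U$. In particular, every color has type $b$.
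\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $Q$ and $Q_\sigma$ be the fibers of $\cQ$ and $\cQ_\sigma$ over the trivial bundle. They are proper, and the $Q_\sigma$ are pairwise disjoint. Let $\xi=\nu^![\oM]$, a class in the $T$-equivariant homology of $Q$, and let $\Phi=L_1\cdots L_n$. By Proposition \ref{prop: enumerative},
$$
\NG(\Phi)=\int_\xi\Phi .
$$

The section underlying a $T$-fixed point $u$ of $Q$ is constant, with value a fixed point $w\in X^T$. This point lies in some $Y_\sigma$, so $u\in Q_\sigma$. By the localization theorem, after inverting the non-zero elements of $H_T^*(\mathrm{pt})$, the class $\xi$ is the sum of the pushforwards of classes $\xi_\sigma$ on the $Q_\sigma$. Intersect with the zero loci of the $\epsilon_i$, $i\in\sigma$. This operation commutes with $\nu^!$, and all $\mu_H$ vanish. Proposition \ref{prop: limit} therefore gives
$$
\prod_{i\in\sigma}\delta_i\cap\xi_\sigma=\iota_{0*}\nu^![\cZ_0].
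$$

For $i\in\sigma$, the weight of $N_i$ at $u$ is the weight $\chi_{i,w}$ of the normal line to $D_i$ at $w$. It is non-zero because $X^T$ is finite. So $\delta_i$ is invertible in the localized cohomology of $Q_\sigma$, and
$$
\NG(\Phi)=\sum_\sigma\int_{\nu^![\cZ_0]}\iota_0^*\frac{\Phi}{\prod_{i\in\sigma}\delta_i}.
$$

Corollary \ref{cor: integral} applies to this fraction. Indeed, $\prod_w(\delta_i-\chi_{i,w})^M=0$ for large $M$, which expresses $\delta_i^{-1}$ as a polynomial in $\delta_i$. For large $M$, each series
$$
(\delta_i)_w=(D_i)_w-\sum_jv_{ij}t_j
$$
satisfies the same equation up to any given order in $z$, so the same polynomial computes its inverse. We conclude that $\NG(\Phi)=\sum_\sigma\langle\Phi/\prod_{i\in\sigma}\delta_i\rangle_\sigma$, which is the stated formula.
\end{proof}

\section{The count for complete symmetric varieties}\label{sec: symmetric}

Here we adapt the algorithm by which De Concini and Procesi \cite{DP} reduce intersection numbers on $X$ to the closed orbit $Y$. We assume the hypotheses of Theorem \ref{thm: symmetric} throughout.

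Let $\vartheta$ be the involution. We recall the following from \cite{DP,Vu}. Restriction embeds $\Pic(X)$ in $\Pic(Y)$, and sends $D_1,\ldots,D_r$ to the distinct non-zero weights $\gamma_1,\ldots,\gamma_r$ of the form $\alpha-\vartheta\alpha$, with $\alpha$ simple. The colors $H_1,\ldots,H_r$ generate the nef cone, and
$$
D_i=\sum_lA_{il}H_l,
$$
where $A$ is the Cartan matrix of the $\gamma_i$, up to a positive rescaling of its columns. In particular, $A_{il}\leq0$ for $i\neq l$, and the inverse of every principal submatrix of $A$ has non-negative entries.

For $\Theta\subseteq\{1,\ldots,r\}$, the stratum $\bigcap_{i\in\Theta}D_i$ fibers over a flag variety $Y_\Theta=G/P_\Theta$, and the $H_l$ with $l\in\Theta$ are pulled back from $Y_\Theta$. The roots of the Levi subgroup of $P_\Theta$ are those $\alpha$ for which $\alpha-\vartheta\alpha$ lies in the span of the $\gamma_i$ with $i\notin\Theta$.

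\begin{lemma}\label{lemma: vanishing}
Let $\Theta\neq\{1,\ldots,r\}$, and let $\Phi$ be a polynomial of degree $n-|\Theta|$ in the $t_j$ and the $H_l$ with $l\in\Theta$. Then $\NG(\Phi\prod_{i\in\Theta}\delta_i)=0$.
\end{lemma}

\begin{proof}
Consider the positive roots of the Levi subgroup of $P_\Theta$ which are not fixed by $\vartheta$. Their number is $h=\dim Y-\dim Y_\Theta\geq r-|\Theta|$. They are permuted by $-\vartheta$, so their sum is half the sum of the weights $\alpha-\vartheta\alpha$. Hence
$$
c_1(Y_\Theta)=\kappa-\sum_{i\notin\Theta}a_iD_i,\qquad a_i\geq0,\qquad\sum_ia_i\geq h/2 .
$$
This class is orthogonal to the $\gamma_i$ with $i\notin\Theta$, so it is a combination of the $H_l$ with $l\in\Theta$. The coefficient of $H_l$ is $m_{H_l}-\sum_ia_iA_{il}\geq1$.

Let $F$ be general. The class $\prod_{i\in\Theta}\delta_i\cap[\oM_F]$ has dimension $n-|\Theta|$, and is supported on the locus where $\epsilon_i=0$ for $i\in\Theta$. Map this locus to the product of $C^m$ and of Quot schemes, by recording the $q_j$ and the subsheaves $u^*\cO(-H_l)\subseteq(V_{H_l}^\vee)_F$ for $l\in\Theta$. The class $\Phi$ is pulled back under this map, so it suffices to show that the image has dimension less than $n-|\Theta|$.

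A point of the image is given by the $q_j$, a section $f$ of $(Y_\Theta)_F$, and effective divisors $B_l$ with $u^*\cO(H_l)=f^*\cO(H_l)(B_l)$. As $H_l$ is a rational combination of the $D_i$, the points $q_j$ determine $u^*\cO(H_l)$ up to finitely many choices. This imposes $g|\Theta|$ conditions, exactly as in Step 1 of Proposition \ref{prop: limit}. For general $F$, the dimension of the image is therefore at most the maximum of
$$
m+\deg f^*c_1(Y_\Theta)+\sum_l\deg B_l+(1-g)\dim Y_\Theta-g|\Theta| .
$$
Since the coefficients of $c_1(Y_\Theta)$ are at least $1$, the second and third terms add up to at most $\beta\cdot c_1(Y_\Theta)$. By \eqref{eqn: dim}, the number $n-|\Theta|$ exceeds this bound by at least
$$
\sum_{i\notin\Theta}a_i\,(\beta\cdot D_i)-(g-1)(h+r-|\Theta|).
$$
This is positive when $g=0$. It is also positive when $g\geq1$ and all $\beta\cdot D_i>4(g-1)$, because $\sum a_i\geq h/2$ and $0<r-|\Theta|\leq h$.
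\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: symmetric}]
Consider real classes $x=L+\sum_jy_jt_j$ with $L=\sum_l\ell_lH_l$ nef. For each $\Theta$, define
$$
N_\Theta(x)=\NG\Big(e^x\prod_{i\in\Theta}\delta_i\Big),\qquad
J_\Theta(x)=\int_{\Delta_\Theta}\Big\langle\exp\Big(x-\sum_{i\notin\Theta}u_i\delta_i\Big)\Big\rangle\,du,
$$
retaining the parts of degree $n$ and $n-r$ respectively. Here $\Delta_\Theta$ is the part of $\Delta_L$ where $u_i=0$ for $i\in\Theta$. Since the off-diagonal entries of $A$ are non-positive, it is defined by
$$
u_l\geq0\quad\text{and}\quad\sum_{i\notin\Theta}u_iA_{il}\leq\ell_l\qquad\text{for }l\notin\Theta .
$$
Both functions are continuous in $x$. We show that $N_\Theta=J_\Theta$ by descending induction on $\Theta$. The case $\Theta=\{1,\ldots,r\}$ is Theorem \ref{thm: correspondence}.

Let $\Theta$ be a proper subset and let $L$ be ample. For $i\notin\Theta$, the derivatives of $N_\Theta$ and $J_\Theta$ in the direction $\delta_i$ are $N_{\Theta\cup\{i\}}$ and $J_{\Theta\cup\{i\}}$; for $J_\Theta$, this follows by translating $u_i$. They agree by induction.

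Let $u$ solve $\sum_{i\notin\Theta}u_iA_{il}=\ell_l$ for $l\notin\Theta$. Then $u\geq0$, and $L-\sum u_iD_i$ is a non-negative combination of the $H_l$ with $l\in\Theta$. The difference $N_\Theta-J_\Theta$ is constant on the segment from $x$ to $x'=x-\sum u_i\delta_i$. At $x'$, we have $N_\Theta=0$ by Lemma \ref{lemma: vanishing}, and $J_\Theta=0$ because $\Delta_\Theta$ shrinks to a point. So $N_\Theta=J_\Theta$ for ample $L$, and by continuity for nef $L$. The case $\Theta=\emptyset$ and $x=L$ is the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm: Hecke}}\label{sec: Hecke}

\subsection{The general formula}

Let $G$ be the product of two copies of the simply connected cover of $G_0$, and let $X$ be the wonderful compactification of $G_0$. It has minimal rank. The group $\Pic(X)$ is the weight lattice, with $D_i=\alpha_i$ and $\kappa=2\rho$. The closed orbit is the product of two flag varieties, and restriction of line bundles to it is the diagonal map \cite{DP,Br07}.

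A $G$-bundle $F$ gives two topologically trivial $G_0$-bundles, and the open orbit of $X_F$ is the bundle of isomorphisms between them. A rational isomorphism has relative position $\lambda_j$ at $q_j$ exactly when the corresponding section has contact orders $c_{ij}=\langle\alpha_i,\lambda_j\rangle$. So the Hecke modifications are the points of $\cM_{\mathsf\Gamma}(F)$, with $\beta=\sum_j\lambda_j$. The hypothesis says that $n=0$, and we have $\theta_j=0$ and $v_j=\lambda_j$. The first formula is now Theorem \ref{thm: main}, combined with the K\"unneth formula for quantum cohomology.

\subsection{The case of \texorpdfstring{$\mathrm{PGL}_2$}{PGL2}}

Here $X=\P^3$ and $Y=\P^1\times\P^1$. The two hyperplane classes of $Y$ satisfy $x^2=z+a^2$ and $y^2=z+b^2$, where $a,b$ are the equivariant parameters. On each of the four branches, the quantum Euler class is $4xy$, the class of the boundary is $h=2(x+y)$, and
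$$
\K+\K'=2z\frac{dh}{dz}=\frac{zh}{xy},\qquad\frac{dz}{4xy}=\frac{dh}{2h}.
$$
The number we want is therefore the coefficient of $t_1\cdots t_m$ in the sum of the residues of
\begin{equation}\label{eqn: residue}
\frac{\big(4zh+4xy\sum_j\lambda_j^2t_j\big)^g}{z^{d+1}\big(h-\sum_j\lambda_jt_j\big)}\,\frac{dh}{2h}
\end{equation}
at the four points where $z=0$.

The answer does not depend on $a$ and $b$, so we may take $a^2=1/8=-b^2$. Then $x-y=1/(2h)$, and
$$
z=\frac{h^2+h^{-2}}{16},\qquad4xy=\frac{h^2-h^{-2}}{4}.
$$
Expanding in the $t_j$ shows that
$$
\mathsf P(\tau)=[t_1\cdots t_m]\,\frac{(1+\tau\sum_j\lambda_j^2t_j)^g}{1-\sum_j\lambda_jt_j}.
$$
Put $s=g-1-d$, so that $m=g-1+2s$. The coefficient of $t_1\cdots t_m$ in \eqref{eqn: residue} becomes $2^{4d+3-2g}\,\Omega$, where
$$
\Omega=(1+h^{-4})^s\ \mathsf P\Big(\frac{h^4-1}{h^4+1}\Big)\frac{dh}{h}.
$$
By the residue theorem, the sum of the residues of $\Omega$ at $h^4=-1$ is $\mathsf P(1)-\mathrm{Res}_{h=0}\,\Omega$. The last residue is $0$ if $s<0$, and $\mathsf P(-1)$ if $s=0$.

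Suppose finally that $s>0$. At least $2m-2d=6s$ of the $\lambda_j$ are equal to $1$, so $\prod_j(1+\lambda_j\tau)$ vanishes to order at least $6s$ at $\tau=-1$. Up to a constant, $\mathsf P$ is obtained from this product by multiplying the coefficient of $\tau^l$ by
$$
(m-l)(m-l-1)\cdots(g-l+1).
$$
This operation is a differential operator of order $m-g=2s-1$. Hence $\mathsf P$ vanishes at $-1$ to order at least $4s+1>s$, and $\Omega$ is regular at $h=0$. This concludes the proof of Theorem \ref{thm: Hecke}. \qed

\end{document}
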